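\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\om}{\omega}
\newcommand{\hh}{\mathfrak h}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The classification of the Liouville tori of compact semitoric systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide when two generic Liouville tori of semitoric systems on a compact symplectic $4$-manifold are related by a symplectomorphism. A complete invariant consists of the height $h$ of the torus above the boundary of the base and its position on the corresponding wave front, taken up to sign and modulo an explicit group $\Gamma_h$ of periods. Exceptional spheres of area at most $h$ do not contribute to $\Gamma_h$. Equivalent tori are always related by a homologically trivial symplectomorphism. Together with a theorem of Li, Li and Wu, this classifies up to Hamiltonian isotopy all regular fibres of every compact toric $4$-manifold, and the generic fibres of the semitoric family of De Meulenaere and Hohloch.
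\end{abstract}

\maketitle

\section{{\bf Introduction}}

An integrable system fills its phase space with Lagrangian tori. All of them have the same neighbourhood, so only global symplectic topology can tell them apart. The basic question is when one Liouville torus can be mapped to another by a symplectomorphism, or moved there by a Hamiltonian isotopy. In this paper we answer it for the generic tori of all compact semitoric systems, and for all tori of all compact toric systems in dimension four.

A \emph{semitoric system} is an integrable system $F=(J,H):(M,\om)\to\R^2$ on a connected $4$-manifold such that $J$ is proper and generates an effective circle action, and all singularities are nondegenerate without hyperbolic components. Throughout, $M$ is compact and $\om$ is scaled so that $J$ has period one. De Meulenaere \& Hohloch \cite{DH} built an explicit semitoric family on the toric manifold of an octagon, and suggested studying the rigidity of its fibres under Hamiltonian isotopies. Hohloch \& Santos \cite{HS} determined the displaceable fibres of this family and of two further examples.

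The classification of fibres goes back to Chekanov \cite{Ch}, who carried it out for product tori in $\R^{2n}$. For compact manifolds it has, to our knowledge, been completed only in individual cases: for $\mathbb{CP}^2$ by Shelukhin \& Tonkonog \& Vianna \cite{STV}, and for $S^2\times S^2$ by Brendel \cite{Br} and Brendel \& Kim \cite{BK}. See also Lou \& Zhang \cite{LZ} for a non-toric fibration of $\mathbb{CP}^2$. Brendel \cite{Br} raised the problem for general toric manifolds. Schmitz \cite{Sch} constructed many Hamiltonian diffeomorphisms that permute almost toric fibres of toric $4$-manifolds.

The answer is expressed in terms of the base $B=F(M)$ and its affine structure. Each edge $e$ of $B$ has an affine distance function $\ell_e$ (see Section \ref{s:semitoric}). Put
$$\hh:=\min_e\ell_e,\qquad m:=\max\hh,\qquad B_t:=\{\hh\ge t\}.$$
We call $\hh$ the \emph{height} and $\partial B_t$ the \emph{wave front}. An edge is \emph{closest} to $x$ if $\ell_e(x)=\hh(x)$. An interior point $x$, and its fibre, is \emph{generic} if it has only one closest edge and the level $J=J(x)$ contains no focus-focus point. The remaining points lie on finitely many segments. The \emph{position} $s$ of a generic point $x$ of height $h$ is the affine length of an arc of $\partial B_h$ from a vertex to $x$. Finally, set
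$$\Gamma_h:=\{\,\om(A)-h\,c_1(A)\ \mid\ A\in H_2(M;\Z),\ A\cdot E=0 \text{ for all exceptional } E \text{ with } \om(E)\le h\,\}.$$
We will see that this group is generated by the edge lengths of $B_h$ and the distances from $\min J(B_h)$ to the focus-focus levels in $J(B_h)$. Hence $\pm s$ modulo $\Gamma_h$ does not depend on the arc.

\begin{theorem}\label{thmA}
Let $L$ and $L'$ be generic fibres of two semitoric systems, possibly the same, on a compact manifold $(M,\om)$. Denote their heights by $h,h'$ and their positions by $s,s'$. The following are equivalent.
\begin{enumerate}
\item[(i)] Some symplectomorphism maps $L$ to $L'$.
\item[(ii)] Some symplectomorphism acting trivially on homology maps $L$ to $L'$.
\item[(iii)] $h=h'$ and $s'\equiv\pm s \pmod{\Gamma_h}$.
\end{enumerate}
\end{theorem}

If $(M,\om)$ admits a toric action, then (ii) means that $L$ and $L'$ are Hamiltonian isotopic, by a theorem of Li \& Li \& Wu \cite{LLW}. For toric systems we can treat the non-generic tori as well.

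\begin{theorem}\label{thmB}
Let $x\ne x'$ be interior points of a Delzant polygon $B$. Their fibres are Hamiltonian isotopic if and only if $x$ and $x'$ have the same height $h$ and one of the following holds.
\begin{enumerate}
\item Both points are generic and $s'\equiv\pm s$ modulo the group generated by the edge lengths of $B_h$.
\item $h<m$ and both points have exactly two closest edges.
\item $h=m$, the set $B_m$ is a segment whose end points each have exactly three closest edges, and $x'$ is the mirror image of $x$ in its midpoint.
\end{enumerate}
\end{theorem}

The next two statements return to the questions of \cite{DH}.

\begin{corollary}\label{corC}
Every generic fibre of a compact semitoric system is displaced from itself by a homologically trivial symplectomorphism.
\end{corollary}

\begin{proposition}\label{propD}
Consider the family $F_t$ of \cite{DH} in the range of parameters where it has four focus-focus points. Identify its base with the octagon obtained from $[0,3]^2$ by chopping off four corners of size one. Two generic fibres are Hamiltonian isotopic if and only if they have the same height $h$ and
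\begin{itemize}
\item for $h<1$: $s'\equiv\pm s\pmod{\Z+\Z h}$;
\item for $h\ge1$: their base points are related by a symmetry of the octagon.
\end{itemize}
\end{proposition}

Thus a torus of irrational height $h<1$ is Hamiltonian isotopic to a dense set of tori of its wave front. For $h>1$ it is isotopic to at most eight. Areas and Maslov indices alone would only determine $\pm s$ modulo $\Z+\Z h$ in both ranges. The difference arises because an exceptional sphere of area less than $h$ cannot be pushed across the torus.

The argument is distributed over the sections as follows.
\begin{itemize}
\item Section \ref{s:front} describes how the wave front of a semitoric base evolves.
\item Section \ref{s:normal} brings the base into a normal form.
\item Section \ref{s:construct} constructs the symplectomorphisms.
\item Section \ref{s:obstruct} shows, by means of punctured holomorphic curves, that there are no others.
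\item Section \ref{s:proofs} assembles the proofs.
\end{itemize}

Several ideas are borrowed. For Delzant polygons, the normal form is due to Schmitz \cite{Sch}, who builds on the wave fronts of Mikhalkin \& Shkolnikov \cite{MS}. The idea of translating fibres by nodal slides is also his. Discs of least area and the comparison of nearby fibres were used as invariants in \cite{Ch,STV,Br}, and our analytic setting is that of \cite{DGI}. The new points are the obstruction coming from small exceptional spheres, the proof that construction and obstruction match exactly, and the passage to semitoric systems.

We do not classify the non-generic fibres of systems with focus-focus points. Nor do we decide whether (ii) implies Hamiltonian isotopy when the homologically trivial symplectomorphisms form a disconnected group.

\section{{\bf Notions, conventions, and known results}}

\subsection{Almost toric fibrations}
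We use almost toric fibrations over a disc in the sense of Symington \cite{Sy}; see also \cite{Ev}. The base $B$ is an integral affine surface with corners and nodes, and we write $M(B)$ for the total space.

A \emph{nodal slide} moves a node along its eigenline. It changes the affine structure only by regluing the two sides of the track with a shear. A \emph{nodal trade} replaces the corner between the edges $\{\ell=0\}$ and $\{\ell'=0\}$ by a node on the bisector $\{\ell=\ell'\}$. Sliding this node inwards makes $\min(\ell,\ell')$ affine along its track. Conversely, a node can be \emph{untraded} at an edge $\{\ell=0\}$ if $\ell$ has slope one on its eigenline. We write $B^\circ$ for $B$ with all corners traded.

\begin{theorem}[\cite{Sy}, {\cite[Chapter 8]{Ev}}]\label{atf}
(a) A nodal trade or slide can be realised on the same symplectic manifold, changing the fibration only over an arbitrarily small neighbourhood of the track.

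(b) An isomorphism of bases lifts to a symplectomorphism that covers it outside an arbitrarily small neighbourhood of the nodes.
\end{theorem}

An \emph{equivalence} $B_1\rightsquigarrow B_2$ is an isomorphism onto $B_2$ from a base obtained from $B_1$ by finitely many slides. A \emph{symmetry} is an equivalence $B\rightsquigarrow B$. An equivalence $g$ yields a symplectomorphism that maps the fibre over $x$ to the fibre over $g(x)$, provided $x$ is neither a node nor on a track.

A segment of a common eigenline joining two nodes lifts to a Lagrangian sphere. Its Dehn twist acts on homology as the reflection in its class.

\subsection{Semitoric bases}\label{s:semitoric}
By V\~u Ng\d{o}c \cite{VN}, the base of a compact semitoric system is an almost toric base whose eigenlines lie in level sets of the integral affine function $J$. We call such a base \emph{semitoric} and draw $J$ horizontally. Let $j_1,\dots,j_N$ be the \emph{nodal levels}, listed with multiplicity. Vertical slides affect only the fibres near these levels, so we may separate the nodes and place them freely on their levels.

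Cutting upwards from all nodes gives a convex polygon $P^\uparrow$, and cutting downwards gives a convex polygon $P^\downarrow$. For a lower or vertical edge $e$, let $\ell_e\ge0$ be the primitive integral affine function on $P^\uparrow$ that vanishes on $e$. For an upper edge use $P^\downarrow$. We identify a point of $B$ with its $J$-value and its vertical distance from the lower boundary. Then $\ell_e$ does not depend on the positions of the nodes. On $P^\uparrow$ the functions of the upper edges are concave.

The \emph{order} of a non-vertical edge is the absolute value of the vertical slope of $\ell_e$. Edges adjacent to a vertical edge have order one. Let $D_e$ be the sphere over $e$ and put $\kappa_e:=c_1(D_e)=2+D_e^2$.

The length $V(j)$ of the vertical segment over $j$ is a concave function. Its slope drops by $1$ at each node, and by $1/(aa')$ at each non-extremal vertex between edges of orders $a,a'$. Its initial slope is $1/(aa')$ if the minimum of $J$ is a vertex between edges of orders $a,a'$. It is $-D_e^2$ if the minimum is a vertical edge $e$.

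The base determines Karshon's graph of the circle action \cite{HSS}, and every isomorphism of such graphs is induced by an equivariant symplectomorphism \cite[Theorem 4.1]{Ka}.

\subsection{Two further results}
The first is used only to pass from homologically trivial to Hamiltonian. Recall that our manifolds are simply connected.

\begin{theorem}[Li \& Li \& Wu \cite{LLW}]\label{llw}
On a compact toric symplectic $4$-manifold, every homologically trivial symplectomorphism is symplectically isotopic to the identity.
\end{theorem}

Fukaya \& Oh \& Ohta \& Ono \cite{FOOO} proved that a toric fibre is nondisplaceable if its leading term equation has a solution with nonzero complex entries. We need two cases, in which the leading terms are $X+Y+XY$ and $(Y+Y^{-1},\,X+XY)$, respectively. Both are solved by $X=Y=-1$.

\begin{theorem}[\cite{FOOO}]\label{fooo}
In suitable coordinates on a Delzant polygon, assume one of the following at an interior point $x$.

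(a) The closest edges have normals $(1,0),(1,1),(0,1)$.

(b) The closest edges have normals $(0,\pm1)$, and the next closest edges have normals $(1,0),(1,1)$.

Then the fibre over $x$ is not displaceable by Hamiltonian isotopies.
\end{theorem}

\subsection{Punctured curves}\label{s:curves}
Let $L\subset M$ be a Lagrangian torus with a flat metric. Then $M\setminus L$ has a negative cylindrical end modelled on the unit cotangent bundle. The closed Reeb orbits form one Morse--Bott circle for each nonzero class in $H_1(L)$. Let $\mathcal I$ be the space of compatible almost complex structures on $M\setminus L$ that equal a fixed cylindrical one on the end.

A \emph{curve} is a nonconstant holomorphic sphere of finite energy with $k\ge0$ punctures. It has a class in $H_2(M,L)$, an area and an even Maslov index $\mu$, where $\mu=2c_1$ if $k=0$. We call it \emph{positive} if $\mu>0$. We use the following facts.
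\begin{enumerate}
\item[(C1)] Curves of bounded area subconverge to holomorphic buildings \cite{BEHWZ}. The classes of the components in $M\setminus L$ add up to the original class.
\item[(C2)] The index is $k-2+\mu$ \cite[\S3]{DGI}. For a generic path in $\mathcal I$, the simple curves form manifolds of dimension $k-1+\mu$. The non-immersed ones are covered by images of manifolds of dimension two less \cite[\S3.3]{We}, \cite{Ze}.
\item[(C3)] Immersed positive curves are regular. For such a curve, an infinitesimal normal deformation vanishes if it fixes all asymptotic orbits and $\mu/2-1$ distinct interior points.
\end{enumerate}
Fact (C3) is automatic transversality \cite[Theorem 1 and Proposition 2.2]{We}. Indeed, the constrained ends are odd, so the constrained normal operator has index $0$ and adjusted Chern number $-1$.

\section{{\bf The wave front of a semitoric base}}\label{s:front}

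For small $t$, the set $B_t$ is a semitoric base with the same edges and nodal levels as $B$, provided the nodes are placed inside it. The edge $e$ has length $\om(D_e)-\kappa_e t$. An \emph{event} occurs when one of these lengths becomes zero or when an end point of $J(B_t)$ reaches a nodal level. Let $c\le m$ be the time of the first event.

\begin{lemma}\label{event}
Assume $c<m$.

(a) An end of $J(B_c)$ that lies on a nodal level corresponds to a vertical edge of positive length.

(b) An edge that vanishes at time $c$ has $D_e^2=-1$, and its neighbours do not vanish.

(c) For each event at time $c$ there is a semitoric base $B'$, having one edge or one node fewer, such that $B'_c=B_c$ and the two heights agree on this set.
\end{lemma}

\begin{proof}
(a) Suppose the left end of $B_c$ is a point on a nodal level. Before time $c$ it is a vertex or a shrinking vertical edge, so the initial slope of $V$ is at most $1$. Beyond the nodal level the slope is therefore at most $0$. By concavity, $B_c$ has empty interior. This contradicts $c<m$.

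(b) Consider the chain of edges that shrink to a point $q$. By (a), this chain and its two surviving neighbours can be described in one affine chart. Since $B_c$ has interior, the normals of the two neighbours span a strictly convex cone. The chain is a toric resolution of that cone, so its intersection form is negative definite. Every shrinking edge has $D_e^2\ge-1$. Hence the chain is a single $(-1)$-curve.

(c) Suppose the left vertical edge reaches the level $j_k$. Delete the node and add $\max(j_k-j,0)$ to $V$. This changes nothing over $J\ge j_k$.

Suppose an edge $e$ vanishes, say a lower or vertical one, with neighbours $e_\pm$. Near $q$ we have
\begin{equation}\label{parents}
\ell_e=\ell_{e_-}+\ell_{e_+}-c .
\end{equation}
Restore the corner that $e$ chops off, and let $\hh'$ be the new height. On $P^\uparrow$ the function $\ell_e-\hh'$ is convex. By \eqref{parents}, its restriction to the convex set $B'_c$ has a local minimum $0$ at $q$. So $\ell_e\ge\hh'$ on $B'_c$, which proves the claim.
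\end{proof}

By iteration, $B_t$ is a semitoric base for every $t<m$, where reached nodes are dropped. All events before time $m$ are of the two kinds above.

\begin{lemma}\label{basis}
Let $L$ be the fibre over an interior point $x$ such that $j=J(x)$ is not a nodal level. There is an invariant compatible almost complex structure $I_0$ with the following properties.

(a) All $D_e$ are holomorphic. The $k$-th focus-focus point is joined to an extremum of $J$ by an invariant holomorphic sphere $S_k$ that does not meet the level $j$.

(b) The classes of the $D_e$ and $S_k$ form a basis of $H_2(M\setminus L)$ and generate $H_2(M)$. For $C\in H_2(M,L)$,
\begin{equation}\label{area}
\om(C)=\sum_e\ell_e(x)\,C\cdot D_e+\sum_k|j-j_k|\,C\cdot S_k,\qquad \mu(C)=2\sum_e C\cdot D_e .
\end{equation}

(c) For $t\le c$, the number $\om(S_k)-t\,c_1(S_k)$ is the distance from $j_k$ to the corresponding end of $J(B_t)$.
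\end{lemma}

\begin{proof}
(a) The $D_e$ are invariant, symplectic and meet orthogonally, so we can make them holomorphic. Perturb the structure invariantly away from them so that no gradient line of $J$ joins two focus-focus points. Let $S_k$ be the gradient sphere leaving the $k$-th point in the direction away from $j$.

(b) Join $x$ to the edge $e$ by a path that runs vertically almost to the boundary and then along it. Go down for lower and vertical edges, and up for upper edges. Over this path, the orbits of $\ell_e$ sweep out a disc $\beta_e$ with area $\ell_e(x)$ and Maslov index $2$.

Over a generic $J$-monotone path in $M/S^1$ from $L$ to the $k$-th focus-focus point, the orbits of $J$ sweep out a disc $\delta_k$. It has area $|j-j_k|$ and Maslov index $0$, because the weights at that point are $\pm1$.

The intersection matrix of $(\beta_e,\delta_k)$ with $(D_e,S_k)$ is the identity. Since $M$ is simply connected and $L$ is null-homologous, $H_2(M,L)$ is free of rank $\chi(M)$. This is the number of edges plus the number of nodes. So the two families are dual bases, and \eqref{area} follows by evaluating on $\beta_e$ and $\delta_k$. Also $H_2(M\setminus L)\to H_2(M)$ is onto, because $[L]=0$.

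(c) The area of $S_k$ is the length of $J(S_k)$. Its Chern number is the absolute value of the sum of the weights at the extremum. This is $1$ for a vertical edge and $a+a'$ for a vertex, which is the speed of that end of $J(B_t)$.
\end{proof}

\section{{\bf A normal form for the base}}\label{s:normal}

\subsection{Cores}
Glue two trapezoids of affine height $\rho$ along a common base, the \emph{median}. Place $n\ge0$ nodes on the median, with the median as their eigenline. Assume that the legs join up to two straight edges of length $2\rho$, the \emph{ends}, and that the four corners are smooth. The other two edges are the \emph{sides}. If their lengths are $u$ and $v$, we call the result the \emph{ruled base} $R(u,v)$.

It is determined by $\rho,n,u,v$. Hence it has a reflection exchanging its ends, and it is isomorphic to $R(v,u)$. We require that the median has length $2\rho+\sigma$ with $\sigma\ge0$. Then
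$$u=\sigma+\kappa\rho,\qquad v=\sigma+(4-n-\kappa)\rho,$$
where $\kappa$ is the Chern number of the first side.

The total space is an $n$-fold blow-up of a sphere bundle over $S^2$. The ends represent the fibre class $F$. The $i$-th node gives a singular fibre with components $e_i$ and $F-e_i$, both of area $\rho$. We let $e_i$ be the one that meets the first side.

A \emph{core} is either $R(u,v)^\circ$ or the triangle of $\mathbb{CP}^2$ with edge length $3\rho$ and traded corners. In the second case we put $\sigma=0$. In both cases $[\om]=\rho\,c_1+\sigma\,\mathrm{PD}(F)$.

\begin{definition}
A \emph{normal form} $N$ is a base without corners that consists of a core and a surrounding collar. The collar carries an integral affine function $y\in[0,t_*]$ with primitive differential. It equals $0$ on $\partial N$ and $t_*$ on the boundary of the core. The nodes in the collar lie on levels $c_1\le\dots\le c_r<t_*$, and each has its level circle as eigenline. We put $m_*:=t_*+\rho$.
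\end{definition}

By sliding the corner nodes of the core inwards, $t_*$ can be taken as close to $m_*$ as we wish.

\begin{proposition}\label{normal}
Let $x$ be a generic point of height $h$ in a semitoric base $B$, and let $p$ be a vertex of $B_h$. Trades and slides away from $x$ turn $B$ into a normal form with the following properties.

(a) For some $t\in(h,t_*]$ we have $y=\hh$ on $\{\hh\le t\}$. Affine lengths on these levels are unchanged, and the nodes on them correspond to the events up to time $t$.

(b) The eigenline of some node of the core descends through $p$.

If $B$ has no nodes, then $m_*=m$ and the core is $B_{t_*}^\circ$.
\end{proposition}

\begin{proof}
{\it Step 1: The collar.} Choose $t\in(h,m)$ later than all events before time $m$. If a nodal level is reached by a vertical edge of the wave front, place its nodes in the interior of that edge at that moment. Place all other nodes in the interior of $B_t$. Then $\hh$ is affine near every point of $\{\hh\le t\}$ that has only one closest edge. The remaining points of this set form the trajectories of the vertices of the front.

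Trade all corners and slide the new nodes along these trajectories. Two trajectories merge only when an edge vanishes at some time $c$. By \eqref{parents}, there are coordinates near the merging point in which
$$\hh-c=\min(X,\ Y,\ X+Y).$$
The two nodes arrive along the negative coordinate axes. Slide the first one along $Y=0$ slightly past the origin and leave it there. It now lies on the level $c$, with eigenline along this level. The new affine coordinates near the origin are $X'=X+\min(0,Y)$ and $Y$, and $\hh-c=\min(X',Y)$. The eigenline of the second node is $X'=Y$, so this node continues along the merged trajectory.

Either of the two nodes may be the one that continues, so we can arrange (b). Stop the moving nodes just above the level $t$. Now $\hh$ is affine on $\{\hh\le t\}$, and $\{\hh\ge t\}$ is $B_t^\circ$.

{\it Step 2: When $B_t^\circ$ is a core.} The base $B_t$ has no event before it collapses.

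Suppose it has no nodes and collapses to a point. Then it is a monotone Delzant polygon: the triangle, the square, the trapezoid, the pentagon or the hexagon. The last four are ruled bases with $\sigma=0$, after trading the corners on a median.

Suppose it has no nodes and collapses to a segment. Then two parallel edges survive. The two chains between them are fibres of a ruling all of whose components have square at least $-1$. So each chain is a single $0$-curve or two $(-1)$-curves of equal area. Trading the middle corners gives a ruled base.

The same argument applies, with any number of nodes, if $B_t$ has a vertical edge with $D_e^2\le-2$. Such an edge does not shrink. Hence $B_t$ collapses to a vertical segment and all nodes lie on the median.

{\it Step 3: The remaining case.} Now $B_t$ has nodes, the initial slope $s_-$ of $V$ is at most $1$, and minus the final slope, $s_+$, is at most $1$. We claim that the lower or the upper boundary is a single edge of order one.

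Assume not. Let $d$ and $d'$ be the drops of slope caused by the lower and the upper vertices. Then $s_-+s_+\ge1+d+d'$. If the first and last edges of both boundaries have order one, then $d$ and $d'$ are positive integers. This is impossible. So by symmetry the first lower edge has order $a\ge2$, and $s_-\le1/a$.
\begin{itemize}
\item If the last lower edge has order one, then $d\ge1/a$. This forces $d'=0$ and $s_+=1$.
\item Otherwise $s_+\le1/2$. This forces $d'=0$ and $s_-=1/2$.
\end{itemize}
In both cases the upper boundary is a single edge of order one, which proves the claim.

Slide a node to this edge and untrade it. This does not change $V$, so we can repeat until no node is left. Thus $B_t^\circ$ is equivalent to $P^\circ$ for a Delzant polygon $P$ whose vertices include those of $B_t$. Apply Steps 1 and 2 to $P$.
\end{proof}

\subsection{What the normal form depends on}
Over the collar, $y$ generates a circle action. The downward gradient spheres of the focus-focus points there are disjoint exceptional spheres $E_i$ of area $c_i$. Blowing them down gives a manifold $M_0$ whose symplectic cut at the level $t_*$ is the total space of the core.

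The minimum of $y$ is attained on a surface dual to $c_1$. Hence the cut of $M$ at a regular level $y$ has as its homology the orthogonal complement of the $E_i$ with $c_i<y$, and its symplectic class is $[\om]-y\,c_1$. In particular,
\begin{equation}\label{zariski}
[\om]-m_*c_1=\mathrm{PD}\Big(\sigma F+\sum_i(m_*-c_i)E_i\Big).
\end{equation}
Let $\Lambda$ be the group of functions $y\mapsto\om(A)-y\,c_1(A)$ with $A\in H_2(M_0)$.

\begin{lemma}\label{intrinsic}
(a) The number $m_*$ depends only on $(M,\om)$, and the $E_i$ are precisely the exceptional classes of area less than $m_*$. Hence the levels $c_i$, the sublattice $H_2(M_0)$ and $\sigma$ depend only on $(M,\om)$.

(b) In the situation of Proposition \ref{normal}, $\Gamma_h$ is generated by the values $f(h)$ for $f\in\Lambda$ and the numbers $c_i-h$ for $c_i>h$. It is also generated by the edge lengths of $B_h$ and the distances from $\min J(B_h)$ to the nodal levels of $B_h$.
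\end{lemma}

\begin{proof}
(a) The class of an embedded symplectic sphere of square at least $-1$ has a nonzero Gromov--Witten invariant \cite{Mc}. So two distinct such classes intersect nonnegatively. By \eqref{zariski}, every such class $A$ other than the $E_i$ satisfies $\om(A)\ge m_*c_1(A)$. Equality holds for $F$, or for the line if the core is the triangle. Hence $m_*$ is the minimum of $\om(A)/c_1(A)$ over spheres of nonnegative square. The other claims follow.

(b) The first description follows from (a). For $h'$ slightly larger than $h$, the cut at the level $h'$ is $M(B_{h'})$. Its homology is the lattice appearing in the definition of $\Gamma_h$. Apply Lemma \ref{basis} to $B_{h'}$, with $j$ to the right of all nodal levels, and let $h'\to h$.
\end{proof}

\section{{\bf The construction of the symplectomorphisms}}\label{s:construct}

In the collar of a normal form we use coordinates $(s,y)$. Here $s$ is the affine length along the level circle, measured from the descending eigenline of a node of the core. Another choice of node changes $s$ by an element of $\Lambda$. Near any level, an equivalence that preserves $y$ has the form
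$$(s,y)\mapsto(\pm s+f(y),\,y)$$
with $f$ piecewise affine.

\subsection{The core}
Put $\eps=2$ if $n=0$ and $\eps=1$ if $n\ge1$. For a ruled core, $\Lambda$ is generated by $\eps(m_*-y)$ and the length $\sigma+\kappa(m_*-y)$ of a side. For the triangle it is generated by $3(m_*-y)$. If $\sigma>0$, we always take $\rho$ so small that $u,v>2\rho$.

\begin{lemma}[The end move]\label{move}
Let $v>\eps\rho$ and choose an end. There is an equivalence $R(u,v)^\circ\rightsquigarrow R(u+\eps\rho,v-\eps\rho)^\circ$ that shifts the corners of this end by $\eps(m_*-y)$ and fixes those of the other end. Apart from slides along the median, only the node of the corner between the chosen end and the first side is moved.
\end{lemma}

\begin{proof}
Let the first side lie on $Y=\rho$ and the second on $Y=-\rho$. If $n=0$, let the chosen end run from $(0,\rho)$ to $(0,-\rho)$. If $n\ge1$, untrade one median node at this end and slide the others beyond $X=\rho$. The end is then the broken line $(0,\rho),(0,0),(\rho,-\rho)$.

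The eigenline $X+Y=\rho$ of the corner $(0,\rho)$ meets the second side at $(2\rho,-\rho)$, at distance $\eps\rho$ from its corner. Slide the node there and untrade it. The effect is to apply the shear
$$(X,Y)\mapsto(X,Y)+(X+Y-\rho)(1,-1)$$
to the part $X+Y\le\rho$.

For $n=0$, the new end runs from $(-2\rho,\rho)$ to $(2\rho,-\rho)$. For $n\ge1$, it is the broken line $(-\rho,\rho),(0,0),(2\rho,-\rho)$, and trading its middle corner restores the median node. The shift is read off from the bisectors of the old and the new corners.
\end{proof}

\begin{lemma}\label{core}
(a) Consider two normal forms of $(M,\om)$ with the same $t_*$. For each sign and each $f\in\Lambda$, there is an equivalence of their cores that is given by $s\mapsto\pm s+f(y)$ at the boundary.

(b) Let the core be $P^\circ$ for a Delzant polygon $P$, and let $C,C'$ be the nodes of two corners. There is a symmetry that maps $C$ to $C'$, and whose tracks avoid the eigenline segment from $C$ to its corner.
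\end{lemma}

\begin{proof}
(a) By Lemma \ref{intrinsic}, the cores have the same $\rho$, $\sigma$ and homology lattice. If $\sigma=0$, they are therefore the same monotone polygon. If $\sigma>0$, they have the same $n$, and for $n=0$ the same parity of $\kappa$, so they differ by end moves. In either case there is one equivalence of the stated form.

Every core has a reflection. So it remains to realise the translations by generators of $\Lambda$ as symmetries. For the triangle, the square and the hexagon, use the rotations. In all other cases $\max(u,v)>\eps\rho$.

An end move at one end, followed by the opposite move at the other end, returns $R(u,v)^\circ$ with all corners shifted by $\eps(m_*-y)$ in the same direction. This is the first translation.

Since $u-v$ is a multiple of $\eps\rho$, moves at one end turn $R(u,v)^\circ$ into $R(v,u)^\circ$. The half turn identifies the latter with $R(u,v)^\circ$. The resulting symmetry translates by the length of a side plus the length of an end.

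(b) For the triangle, the square and the hexagon, use the rotations again. Otherwise, suppose first that $C$ belongs to a corner of $R(u,v)$. Moves at the other end do not involve $C$, and they change $(u,v)$ to any other admissible pair, in particular to $(v,u)$. Together with the reflection and the isomorphism $R(v,u)\cong R(u,v)$, this takes $C$ to any of the four corners. If $C$ belongs to the middle corner of an end, one move at this end does not involve $C$ and turns it into a corner of a ruled base.
\end{proof}

\subsection{The collar}

\begin{lemma}\label{collar}
Consider two normal forms of $(M,\om)$, a level $c<t_*$ and an equivalence of the parts $\{y>c\}$ that preserves $y$ on the collars. Suppose it is given by $s\mapsto\pm s+f(y)$ just above $c$.

(a) After slides along the level $c$, it extends to the levels just below $c$. There it is given by $s\mapsto\pm s+f(y)+k(c-y)$ with $k\in\Z$.

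(b) If the level $c$ carries nodes, then $k$ can be prescribed.

(c) Alternatively, the slides can be chosen to avoid a given point of the level, provided neither this point nor its image is a node.
\end{lemma}

\begin{proof}
The map extends continuously to the level circle. By Lemma \ref{intrinsic}, both circles carry the same number of nodes. Slide the nodes of the source to the preimages of the nodes of the target. This is possible in the complement of the given point, which is an interval. The map now extends across the level by affine continuation, since the monodromies around corresponding nodes agree. The extension preserves $y$ and has the stated form. This proves (a) and (c).

For (b), slide each node to the position of the next one on the circle. The tracks cover the circle exactly once. So the gluing of the upper part to the lower part changes by one and the same shear everywhere. The map that is the identity above $c$ and the translation by $\pm(c-y)$ below $c$ is therefore a symmetry. Compose with its powers.
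\end{proof}

\subsection{Removing the action on homology}

\begin{lemma}\label{homology}
Let $L$ be a regular fibre over the collar of a normal form, and let $\psi$ be a symplectomorphism of $M$. There is a product $\tau$ of Dehn twists supported away from $L$ such that $\tau_*=\psi_*$.
\end{lemma}

\begin{proof}
By Lemma \ref{intrinsic}, $\psi_*$ permutes the $E_i$ of equal area and preserves $H_2(M_0)$. Order the nodes of a level along the circle cut open at one point, namely at the base point of $L$ if it lies on that level. The spheres between consecutive nodes have classes $\pm(E_i-E_{i+1})$. Their twists realise all the permutations.

It remains to realise an isometry of $H_2(M_0)$ that preserves $c_1$ and $\om$ by twists over the core. We use the classical description of the isometries preserving $c_1$ as Weyl groups \cite{Ma}.

{\it Case $\sigma>0$:} The isometry preserves $F$. So it lies in the Weyl group of type $D_n$. This group is trivial for $n\le1$, and is otherwise generated by the reflections in $e_i-e_{i+1}$ and $F-e_1-e_2$.

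The classes $e_i-e_{i+1}$ are represented over the median. An end move adds $e_1$ to the class of the first side, so the component meeting the new first side is $F-e_1$. After this move, the sphere between the first two median nodes represents $\pm(F-e_1-e_2)$.

{\it Case $\sigma=0$:} The group is trivial for the triangle and the trapezoid. It is of type $A_1$ for the square and the pentagon, and the root is represented over a diagonal joining two opposite corners. For the hexagon it is of type $A_2\times A_1$. Any two of the three long diagonals generate $A_2$. The remaining root is $F-e_1-e_2$. It is represented as in the first case, with the slide of the end move stopped just beyond the median.
\end{proof}

\begin{proposition}\label{construct}
Let $L,L'$ be regular fibres of two normal forms of $(M,\om)$, over collar points $(s,h)$ and $(s',h)$ with $s'\equiv\pm s\pmod{\Gamma_h}$. Then a homologically trivial symplectomorphism maps $L$ to $L'$.
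\end{proposition}

\begin{proof}
Arrange that $t_*$ is the same for both. By Lemma \ref{intrinsic}(b), we can write
$$s'=\pm s+f(h)+\sum_{c_i>h}k_i(c_i-h),\qquad f\in\Lambda,\ k_i\in\Z.$$
Start with the equivalence of the cores from Lemma \ref{core}(a) for this sign and this $f$. Extend it downwards by Lemma \ref{collar}. On the levels above $h$ use part (b) with the integers $k_i$, and on the level $h$ use part (c).

The resulting equivalence maps $(s,h)$ to $(s',h)$, and no track meets $(s,h)$. Theorem \ref{atf} gives a symplectomorphism $\psi$ with $\psi(L)=L'$. With $\tau$ from Lemma \ref{homology}, the map $\psi\circ\tau^{-1}$ is as required.
\end{proof}

\section{{\bf The obstruction}}\label{s:obstruct}

\subsection{Positive curves of least area persist}

\begin{lemma}\label{persist}
Let $I_0\in\mathcal I$ be such that every positive $I_0$-curve has area at least $a$. Let $u$ be an embedded curve of area at most $a$ for another structure $I_1\in\mathcal I$. Assume that $u$ is a plane with $\mu=2$ or an exceptional sphere. Then $u$ has area $a$, and the following hold.

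(a) If $u$ is a plane, then its class is represented by a punctured $I_0$-curve.

(b) If $u$ is a sphere and no punctured positive $I_0$-curve has area $a$, then $u$ is isotopic to an $I_0$-holomorphic sphere through symplectic spheres in $M\setminus L$.
\end{lemma}

\begin{proof}
By (C3), $u$ survives small perturbations of $I_1$. So we may join $I_0$ to $I_1$ by a path $I_t$ that is generic for $t\in(0,1]$. By (C1), a limit of positive curves has a positive component. Hence there is a least area $b$ among all positive $I_t$-curves with $t\in[0,1]$, and $b\le\om(u)\le a$. Positive curves of area $b$ are simple.

If $b$ is attained at $t=0$, then $b=\om(u)=a$. So in any case $b$ is attained at some $t>0$. If it is attained there by punctured positive curves, choose one with the least number $k\ge1$ of punctures. Otherwise choose a closed one and put $k=0$. Let $\mathcal M$ be the moduli space of $I_t$-curves, $t\in(0,1]$, with the same class and the same asymptotic classes as the chosen curve.

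{\it Step 1: $\mathcal M$ is proper over $(0,1]$.} Consider a limit building at a time $t\in[0,1]$. It has a positive component in $M\setminus L$. This component has area at least $b$, so it is the only one in $M\setminus L$ and it carries the whole class. If $k\ge1$, it is punctured.

Now let $t>0$. If $k=0$, the component is closed by our choice of $k$, and we are done. Let $k\ge1$. The building has genus zero, so every connected piece of the lower levels has exactly one positive end. The classes of its negative ends add up to the class of the positive end, and their total length is at most the length of the positive end. By the strict triangle inequality, all these classes are positive multiples of one another. So the piece consists of branched covers of a trivial cylinder. A nontrivial lower level would thus leave the top component with fewer than $k$ punctures. This contradicts our choice.

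{\it Step 2: $\mathcal M$ contains curves for every $t\in(0,1]$.} Put $r=\mu/2-1$. Let $\mathcal U$ be the space of curves in $\mathcal M$ with $r$ marked points, which may coincide. Record the time, the asymptotic orbits and the images of the marked points:
$$\mathrm{ev}:\mathcal U\to(0,1]\times(S^1)^k\times(M\setminus L)^r.$$
This is a proper map between manifolds of the same dimension $1+k+4r$.

Let $Z\subset\mathcal U$ be the closed set where the curve is not immersed or two marked points coincide. By (C2) it has codimension at least two. So $\mathcal U\setminus Z$ is nonempty, and the complement of $\mathrm{ev}(Z)$ is connected and dense. By (C3), $\mathrm{ev}$ is a local diffeomorphism on $\mathcal U\setminus Z$. Hence it is a nonempty covering over the complement of $\mathrm{ev}(Z)$. Being proper, it is onto.

{\it Step 3: Conclusion.} Let $t\to0$. By Step 1 we get a positive $I_0$-curve of area $b$ in the class of $\mathcal M$, which is punctured if $k\ge1$. Therefore $b=\om(u)=a$. If $u$ is a plane, we may take $u$ as the chosen curve, which proves (a).

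In the situation of (b), the previous paragraph shows that $k=0$. So we may again choose $u$. The curves of $\mathcal M$ and their limit at $t=0$ are closed and simple. They are embedded by adjunction, unique for each $t$ by positivity of intersections, and regular by (C3). They form the required isotopy.
\end{proof}

\subsection{Invariance of height and position}
Let $\psi$ map a Liouville torus $L_1$ to a Liouville torus $L_2$. Every diffeomorphism of the $2$-torus is isotopic to a linear one. By the uniqueness of Weinstein neighbourhoods, we may isotope $\psi$, keeping $\psi(L_1)=L_2$, so that it is linear in action-angle coordinates near $L_1$. We always assume this.

\begin{proposition}\label{obstruct}
For $i=1,2$, let $L_i\subset M_i=M(B^i)$ be the fibre over a generic point $x_i$ of a semitoric base, with height $h_i$ and position $s_i$. If a symplectomorphism $\psi:M_1\to M_2$ maps $L_1$ to $L_2$, then $h_1=h_2=:h$ and $s_1\equiv\pm s_2\pmod{\Gamma_h}$.
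\end{proposition}

\begin{proof}
We use induction on the number of edges and nodes. Let $c^i$ be the time of the first event of $B^i$, and put $a_i=\min(c^i,h_i)$. Choose flat metrics on $L_1$ and $L_2$ that correspond under $\psi$.

{\it Step 1: Lower bounds.} Take the structure $I_0$ of Lemma \ref{basis} for $x_1$, and make it cylindrical near $L_1$. Let $C$ be a positive curve that does not cover one of the $D_e$ or $S_k$. By \eqref{area} and positivity of intersections, $\om(C)\ge h_1\mu(C)/2\ge h_1$. In particular this holds for all punctured positive curves.

For $A=D_e$ or $A=S_k$, we have $\om(A)\ge c^1c_1(A)$, with equality exactly when $A$ belongs to an event at time $c^1$. Hence all positive $I_0$-curves have area at least $a_1$.

{\it Step 2: A test curve.} If $c^2<h_2$, let $u$ be the exceptional sphere $D_e$ or $S_k$ of an event of $B^2$ at time $c^2$. It is disjoint from $L_2$ and has area $c^2$.

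If $h_2\le c^2$, let $e$ be the edge closest to $x_2$. Join $x_2$ to $e$ by a path along which $\ell_e$ decreases, and which starts along the ray of steepest descent. The orbits of $\ell_e$ over this path form an embedded symplectic plane $u$ that ends in a trivial cylinder. Its class $\beta_2:=\beta_e$ has area $h_2$ and Maslov index $2$. Define $\beta_1$ in the same way.

In both cases $\psi^{-1}(u)$ has area $a_2$ and is holomorphic for some $I_1\in\mathcal I$. By symmetry we may assume $a_2\le a_1$. Lemma \ref{persist} then gives $a_1=a_2$. If $h_2\le c^2$, it also gives a punctured positive $I_0$-curve of area $a_1$, so that $h_1=a_1\le c^1$. Exchanging the indices, we are in one of the following two cases.

{\it Step 3: The case $c^1=c^2<\min(h_1,h_2)$.} By Lemma \ref{persist}(b), the sphere $\psi^{-1}(u)$ is isotopic in $M_1\setminus L_1$ to an $I_0$-sphere of area $c^1$. By Step 1, the latter is the sphere $D_e$ or $S_k$ of an event of $B^1$. Extend the isotopy to a Hamiltonian isotopy supported away from $L_1$. We may thus assume that $\psi$ maps one sphere to the other. Then $\psi$ descends to the blow-downs \cite{Mc} and still maps $L_1$ to $L_2$.

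Each blow-down, with its torus, is symplectomorphic to $M(B')$ with the fibre over the same point, where $B'$ is the base from Lemma \ref{event}(c). For $D_e$ this is the toric blow-down. For $S_k$, blow down equivariantly. The result has the Karshon graph of $B'$, and the reduced sphere at the level of the torus is unchanged. This sphere has at most two marked points, which come from the lower and the upper boundary. The torus projects to a circle, and a circle is determined up to Hamiltonian isotopy by the areas and marked points of its two sides.

By Lemmas \ref{event}(c) and \ref{intrinsic}(b), passing to $B'$ changes neither the genericity of the point, nor its height and position, nor $\Gamma_h$. The claim follows by induction.

{\it Step 4: The case $h_1=h_2=h\le\min(c^1,c^2)$.} By Lemma \ref{persist}(a), the class $C=\psi^{-1}_*\beta_2$ is represented by a punctured $I_0$-curve. It has $\mu=2$ and area $h$. Since $x_1$ is generic, \eqref{area} shows that $C$ meets the sphere of the closest edge once and misses all other $D_e$ and $S_k$. By Lemma \ref{basis}(b), this means $\psi_*\beta_1=\beta_2$.

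Put $\om_h:=\om-h\mu/2$ on $H_2(M_i,L_i)$. It vanishes on $\beta_i$. Every exceptional class of area at most $h$ now has area exactly $h$, so $\om_h(H_2(M_i))=\Gamma_h$.

Let $e$ be the edge closest to $x_i$ and let $e'$ be an adjacent edge. There is no event before time $h$. So, after vertical slides, the region swept out by $e$ up to time $h$ is toric. In this region, the primitive affine function that vanishes on $e'$ takes the value $h+s_i$ at $x_i$. Here $s_i$ is measured from the vertex of $B^i_h$ that comes from $e\cap e'$.

The orbits of this function sweep out a disc $\alpha_i$ with $\mu=2$ and $\om_h(\alpha_i)=s_i$. The boundaries of $\alpha_i$ and $\beta_i$ form a basis of $H_1(L_i)$. Consequently
$$\psi_*\alpha_1=\pm\alpha_2+k\beta_2+A\qquad\text{with }k\in\Z,\ A\in H_2(M_2).$$
Applying $\om_h$ gives $s_1\equiv\pm s_2\pmod{\Gamma_h}$.
\end{proof}

\section{{\bf The proofs of the main results}}\label{s:proofs}

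\begin{proof}[Proof of Theorem \ref{thmA}]
Clearly (ii) implies (i), and (i) implies (iii) by Proposition \ref{obstruct}. Assume (iii). By Proposition \ref{normal}, $L$ and $L'$ are fibres of normal forms, and their positions agree with their coordinates $s$ in the collars, up to sign and modulo $\Gamma_h$. Now Proposition \ref{construct} gives (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
The front $\partial B_h$ has at least two edges. So the length of one edge is an element of $\Gamma_h$ that is strictly smaller than the length of the level circle. Translate the base point by this length in a normal form. If the new point is a node, slide the node slightly. Proposition \ref{construct} maps the given fibre to the fibre over the new point, which is disjoint from it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Since $B$ has no nodes, \eqref{parents} holds on all of $B$. So at heights greater than its vanishing time, an edge is strictly farther away than both of its former neighbours.

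{\it Step 1: Necessity.} Let $\psi$ be a Hamiltonian diffeomorphism mapping one fibre to the other. After our normalisation, it maps nearby fibres to fibres by an integral affine map $g$ with $g(x)=x'$. Generic points are dense, so Proposition \ref{obstruct} gives $\hh\circ g=\hh$ near $x$. Hence $x$ and $x'$ have the same height and the same number of closest edges.

Let $h<m$. If there is one closest edge, Proposition \ref{obstruct} gives (1). If there are two, we have (2). If there are three, then an edge vanishes at $x$. The fibre is then nondisplaceable by Theorem \ref{fooo}(a), which contradicts $x\ne x'$.

Let $h=m$. Since $x\neq x'$, the set $B_m$ is a segment. Write it as $[0,\sigma]\times\{0\}$ in coordinates $(X,Y)$. Its end points have three or four closest edges, and its interior points have two. If $x$ is an end point, then $x'$ is the other end point.

Suppose $x$ is an interior point. For generic points near $x$, the group of periods is contained in $\Z\sigma+\Z Y$, and the position is congruent to $\pm X$ modulo this group. By Proposition \ref{obstruct}, $X\circ g\equiv\pm X$ modulo $\Z\sigma+\Z Y$ at all these points. These are countably many affine identities, so one of them holds identically. Evaluating it at $x$ gives $X(x')=\sigma-X(x)$. Thus $x'$ is the mirror image of $x$ in all cases.

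Suppose an end point has four closest edges. One of $x,x'$ is strictly nearer to it than to the other end point. The fibre over that point is nondisplaceable by Theorem \ref{fooo}(b). For the end point itself this follows by continuity, since displaceability is an open condition. This is again a contradiction, so (3) holds.

{\it Step 2: Sufficiency.} By Theorem \ref{llw}, it is enough to find a homologically trivial symplectomorphism. Case (1) is Theorem \ref{thmA}.

In case (3), the core is a ruled base with $n=0$ and $\sigma>0$, and the construction of the normal form does not touch $B_m$. The reflection of the core maps $x$ to $x'$. It extends to the collar by Lemma \ref{collar}. The twists of Lemma \ref{homology} all lie over the collar in this case, so they remove the action on homology without moving the fibre.

In case (2), perform the construction of Proposition \ref{normal} with $p=x$. Let $C$ be the node that arrives at $x$, but leave it just below $x$. No track meets $x$, so the fibre over $x$ is unchanged. The resulting base is a normal form in which the corner node $C$ of the core has been slid down to just below $x$. Do the same for $x'$ and its node $C'$.

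Lemma \ref{core}(b) gives an equivalence of the cores that maps $C$ to $C'$. Extend it by Lemma \ref{collar}(c), avoiding on each level the point on the eigenline of $C$. No track meets the descending eigenline of $C$. So the same slides can be performed with $C$ lowered, and they yield an equivalence that maps $x$ to $x'$.

It remains to remove the action on homology. In the proof of Lemma \ref{homology}, cut the level circles open at the eigenline of $C$. By Lemma \ref{core}(b), we may take $C$ to be any corner node of the core, and we choose it as follows.
\begin{itemize}
\item For $\sigma>0$, take a corner of $R(u,v)$ at the end where no move is made.
\item For the square and the pentagon, take a corner off the diagonal that is used.
\item For the hexagon, take a corner that lies neither on the median nor on the diagonal along which the node is slid. Use these two diagonals to generate $A_2$.
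\end{itemize}
Then all spheres and tracks avoid the descending eigenline of $C$, and that proof applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propD}]
The circle action of the family is that of the toric system of the octagon, and all four non-extremal isolated fixed points are of focus-focus type \cite{DH}. So the base is the octagon with the four corners over $J=1$ and $J=2$ traded; see also \cite{HS}. Its height function is that of the octagon, and $m=3/2$.

For $h<1$, the vertical edges of $B_h$ have length $1$ and the other two edges have length $3-2h$. The nodal levels lie at distances $1-h$ and $2-h$ from the left end. Hence $\Gamma_h=\Z+\Z h$.

For $1\le h<3/2$, the set $B_h$ is the square $[h,3-h]^2$ without nodes, so $\Gamma_h=\Z(3-2h)$. The classes of $\pm s$ modulo this group are the orbits of the symmetry group of the square, which is also that of the octagon. Since the manifold is toric, Theorems \ref{thmA} and \ref{llw} finish the proof.
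\end{proof}

\end{document}
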